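\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\def\Hom{{\rm Hom}}
\def\ev{{\rm ev}}
\def\odd{{\rm odd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[String topology and Lagrangian submanifolds]{String topology with local coefficients and Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chain complex of the free loop space acts on differential forms with coefficients in any algebra containing the deck group of a covering. We use this action to extend Fukaya's theorem on Lagrangian submanifolds of $\C^n$ beyond aspherical manifolds, without assuming monotonicity. If the universal cover of a closed spin Lagrangian has finite dimensional real homology, or none in positive even degrees, then a finite cover has fundamental group $\Z\times K$. This excludes bundles with simply connected fibre over negatively curved manifolds, and connected sums of aspherical manifolds in even dimensions. We also classify the oriented $3$-manifolds with $b_1=1$ that have a Lagrangian embedding in $\C^3$.
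\end{abstract}

\tableofcontents

\section{Introduction}

This paper applies chain level string topology of non-simply connected manifolds to the following question: which closed manifolds embed in $\C^n$ as Lagrangian submanifolds?

One reason for lifting the operations of Chas--Sullivan \cite{CS99} to chains, as in Chen's model \cite{Ch12}, is that chains carry information which homology does not. Lagrangian submanifolds give the best known instance. The boundaries of the holomorphic discs on a Lagrangian $L$ form a chain in the free loop space which is in general not a cycle, but solves the Maurer--Cartan equation. From this Fukaya \cite{Fu06} deduced that a closed aspherical spin Lagrangian in $\C^n$ has a finite cover with fundamental group $\Z\times K$; the foundations were completed by Irie \cite{Ir20}. The deduction is a degree count, based on the fact that the free loop space of an aspherical $n$-manifold has no homology above degree $n$. We replace this count by an argument which allows the universal cover to have homology.

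Throughout, Lagrangians are closed, connected, oriented and spin, and homology has real coefficients. A Lagrangian $L\subset\C^n$ has an area class and a Maslov class,
$$\omega:\pi_1(L)\to\R,\qquad \mu:\pi_1(L)\to2\Z .$$
Call a connected regular covering $\hat L\to L$ {\bf admissible} if $\omega$ and $\mu$ vanish on $\pi_1(\hat L)$, so that they descend to the deck group. Every regular covering with $H_1(\hat L)=0$ is admissible, in particular the universal one.

\begin{theorem}[Finite conjugacy classes, cf. Theorems \ref{thm:odd} and \ref{thm:finite}]\label{thm:main}
Let $L\subset\C^n$ be a Lagrangian and $\hat L\to L$ an admissible covering with deck group $Q$. Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] $H_*(\hat L)$ is finite dimensional;
\item[(B)] $H_j(\hat L)=0$ for all even $j>0$.
\end{enumerate}
Then $Q$ has an element $\gamma$ with finite conjugacy class and $\omega(\gamma)>0$. In particular, $Q$ has a subgroup of finite index of the form $\Z\times K$.
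\end{theorem}

Each of the two hypotheses gives a family of obstructions.

\begin{theorem}[Bundles and connected sums, cf. Section \ref{sec:app}]\label{thm:obs}
A closed oriented spin $n$-manifold has no Lagrangian embedding in $\C^n$ if it is either
\begin{enumerate}
\item[$(1)$] the total space of a bundle over a closed negatively curved manifold of dimension at least $2$, whose fibre is closed and connected with $b_1=0$; or
\item[$(2)$] for even $n\ge4$, a connected sum of two or more manifolds, each of which is aspherical or $S^1\times S^{n-1}$.
\end{enumerate}
\end{theorem}

Write $\Sigma_g$ for the closed oriented surface of genus $g$. The theorem applies to $\Sigma_g\times S^3$ for $g\ge2$, and to $(\Sigma_2\times\Sigma_2)\,\#\,2(S^1\times S^3)$. These manifolds are parallelizable and have $b_1>0$, so they pass the classical tests.

In dimension three, Ekholm--Eliashberg--Murphy--Smith \cite{EEMS} showed that $Y\#(S^1\times S^2)$ has a Lagrangian embedding in $\C^3$ for every closed oriented $Y$. When $b_1=1$ there are no other examples.

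\begin{theorem}[Three-manifolds, cf. Section \ref{sec:app}]\label{thm:three}
Let $L=L_1\#Y$ be a Lagrangian in $\C^3$, where $L_1$ is prime and $Y$ is a rational homology sphere. Then $L_1\cong S^1\times\Sigma_g$ for some $g\ge0$. Consequently, a closed oriented $3$-manifold with $b_1=1$ has a Lagrangian embedding in $\C^3$ if and only if it has $S^1\times S^2$ as a connected summand.
\end{theorem}

The proof of Theorem \ref{thm:main} runs as follows. The discs deform the category of local systems on $L$. We look for a twisted complex of local systems whose endomorphisms have cohomology in even degrees only. If such an object survived the deformation, its Floer cohomology would be non-zero by parity, which is impossible in $\C^n$. So it is obstructed, and parity also forces the first obstruction to be central. Under (A) or (B) we build the object so that a central class detects a finite conjugacy class.

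There is a large literature on Lagrangian embeddings. Gromov \cite{Gr85} proved that $\omega\ne0$. Viterbo \cite{Vi90} and Cieliebak--Mohnke \cite{CM18} obtained restrictions on Lagrangians of non-positive curvature, and Latschev \cite{La15} gives an account of Fukaya's argument. For \emph{monotone} Lagrangians, Damian \cite{Da12,Da15} introduced Floer homology on the universal cover and derived conclusions of the above type from hypotheses on its homology; see also Evans--K\k{e}dra \cite{EK14}. Those methods use monotonicity to control the discs of non-positive Maslov index.

The closest work without monotonicity is that of S.~Li \cite{Li26}. He deforms the chain algebra of the based loop space, and proves that $\mu\ne0$ when $\pi_2(L)=0$. Our Section \ref{sec:odd} is in the same spirit. The inductive solution of the Maurer--Cartan equation is due to Fukaya--Oh--Ohta--Ono \cite{FOOO}. Killing odd classes by attaching even cells is a device from homotopy theory, used for instance in Priddy's construction of $BP$ \cite{Pr80}.

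Some hypothesis like (A) or (B) is needed, since $\pi_1(Y)*\Z$ has no non-trivial finite conjugacy class when $\pi_1(Y)\ne1$. Orientability is needed too, because of Givental's non-orientable surfaces in $\C^2$ \cite{Gi86}. We do not obtain a full classification in $\C^3$: our method does not decide, for example, whether $T^3\#T^3$ embeds.

Section 2 recalls the chain model and the Fukaya--Irie theorem, which is our only analytic input, and defines the action on forms. Section 3 proves that the first obstruction is central. Sections 4 and 5 treat hypotheses (B) and (A) respectively, and Section 6 contains the applications.

\section{The Chain Complex of the Free Loop Space}

We use the de Rham chains of Irie \cite{Ir18,Ir20}. Let $\cL_{k+1}$ be the space of smooth Moore loops in $L$ with $k+1$ cyclically ordered marked points, at which all derivatives of the loop vanish. Let $\ev_0,\dots,\ev_k$ be the evaluation maps.

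A {\bf de Rham chain} is a finite sum of triples $(U,\varphi,\eta)$. Here $U$ is an oriented manifold, $\varphi:U\to\cL_{k+1}$ is a smooth map such that $\ev_0\circ\varphi$ is a submersion, and $\eta$ is a compactly supported form on $U$. The dimension of the chain is $\dim U-\deg\eta$. Triples are linear in $\eta$, and $(U,\varphi,\pi_!\eta)$ is identified with $(U',\varphi\circ\pi,\eta)$ for a submersion $\pi:U'\to U$. The boundary $\partial$ replaces $\eta$ by $\pm d\eta$. The $j$-th composition of two chains is the fibre product over $\ev_j$ and $\ev_0$, with the second loop inserted at the $j$-th marked point of the first.

For $a\in H_1(L;\Z)$, let $C(a,k)_d$ consist of the chains of dimension
$$d+n+\mu(a)+k-1$$
on the loops in $\cL_{k+1}$ of class $a$. Let $\mathfrak g$ be the space of formal sums $c=\sum_{a,k}c(a,k)$ in which only finitely many classes $a$ with $\omega(a)$ below any given bound occur. The compositions make $\mathfrak g$ a DG Lie algebra, whose bracket is the chain level loop bracket. Denote by $[L]$ the class of the constant loops.

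\begin{theorem}[Fukaya \cite{Fu06}, Irie \cite{Ir20}]\label{thm:FI}
For a Lagrangian $L\subset\C^n$ there are $x\in\mathfrak g_{-1}$, $y\in\mathfrak g_2$ and $z\in\mathfrak g_1$ such that:
\begin{enumerate}
\item[$(1)$] $\partial x=\frac12[x,x]$ and $\partial y-[x,y]=z$;
\item[$(2)$] $x(a,k)=0$ unless $\omega(a)>0$, or $a=0$ and $k\ge2$; and $z(a,k)=0$ unless $\omega(a)>0$ or $a=0$;
\item[$(3)$] $x(0,2)$ and $z(0,0)$ are cycles homologous to $\pm[L]$;
\item[$(4)$] the chains $x(0,k)$ lie over null-homotopic loops.
\end{enumerate}
\end{theorem}

Items (1)--(3) are the chain level form of the main theorem of \cite{Ir20}. Item (4) is a feature of the construction rather than of the statement given there. Non-constant discs have positive area, so $x(0,k)$ is assembled from the virtual chains of the moduli spaces of constant discs alone. These chains lie over null-homotopic loops. Concatenation preserves this property, and the correcting homotopies can be chosen one path component at a time. We use (4) only in Section \ref{sec:finite}.

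Fix an admissible covering $\hat L\to L$ with deck group $Q$.

\begin{definition}[Coefficient algebra]
A coefficient algebra is a non-zero unital real algebra $N=\bigoplus N^d_\lambda$, graded by an even {\bf degree} $d$ and by an {\bf energy} $\lambda\in\R$, together with a homomorphism $\rho:Q\to N^\times$ such that $\rho(q)\in N^{\mu(q)}_{\omega(q)}$.
\end{definition}

The group $Q$ acts on each $N^d_\lambda$ by conjugation. Let $\Omega(L;N)$ be the space of equivariant $N$-valued forms on $\hat L$ which locally take values in a finite dimensional subspace. It computes the cohomology $H^*(L;N)$ with local coefficients. We grade it by the sum of the form degree and the degree in $N$. Since $N$ is even, the parity of an element is that of its form degree.

Let $c=(U,\varphi,\eta)$ be a chain on $\cL_{k+1}$, and put $\hat U=U\times_L\hat L$, the fibre product being taken over $\ev_0\circ\varphi$. A point of $\hat U$ determines a lift of the corresponding loop to a path in $\hat L$, with marked points $p_0,\dots,p_k$ and end point $qp_0$. Each $p_j:\hat U\to\hat L$ is smooth, $p_0$ is a submersion, and $q\in Q$ is locally constant. Define
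\begin{equation}\label{eq:action}
\tilde c(\alpha_1,\dots,\alpha_k):=\pm\,(p_0)_!\big(\eta\wedge p_1^*\alpha_1\wedge\dots\wedge p_k^*\alpha_k\cdot\rho(q)\big),
\end{equation}
with the Koszul sign. For a graded vector space $\cA$, let
$${\rm Hoch}(\cA)=\prod_{k\ge0}\Hom(\cA[1]^{\otimes k},\cA[1]),$$
a graded Lie algebra under the Gerstenhaber bracket.

\begin{lemma}\label{lem:action}
The map $c\mapsto\tilde c$ takes the bracket to the bracket of ${\rm Hoch}(\Omega(L;N))$, and $\partial$ to $[d,-]$. If $c\in C(a,k)_e$, then $\tilde c$ has degree $-e$ and raises the energy by $\omega(a)$.
\end{lemma}

\begin{proof}
Translating the lifted path by $g\in Q$ replaces $p_j$ by $gp_j$ and $q$ by $gqg^{-1}$, so \eqref{eq:action} is equivariant. Locally it takes values in a finite dimensional space, because $\eta$ has compact support. It respects the relations among triples by Fubini's theorem, and the differentials by Stokes' theorem. The degree and the energy are as stated because $\mu(q)=\mu(a)$ and $\omega(q)=\omega(a)$.

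Now insert at $p_j$ a second loop, whose lift runs from $p_j$ to $q'p_j$. The rest of the first path is then translated by $q'$, and the new path ends at $q'qp_0$. By equivariance,
$$\alpha_{j+1}(q'p_{j+1})\cdots\alpha_k(q'p_k)\rho(q'q)
=\rho(q')\,\alpha_{j+1}(p_{j+1})\cdots\alpha_k(p_k)\rho(q).$$
The factor $\rho(q')$ is the one that \eqref{eq:action} assigns to the second loop. Base change and the projection formula therefore show that the $j$-th composition of chains goes to the $j$-th composition of multilinear maps. Both brackets are defined from these compositions in the same way.
\end{proof}

We give a name to the resulting structure.

\begin{definition}[Displaced algebra]
A displaced algebra is a graded vector space $\cA=\bigoplus_{\lambda\in\R}\cA_\lambda$ with three formal sums
$$m=\sum m^\lambda,\qquad y=\sum y^\lambda,\qquad z=\sum z^\lambda$$
of elements of ${\rm Hoch}(\cA)$, of degrees $1$, $-2$ and $-1$. A term with superscript $\lambda$ raises the energy by $\lambda$. We require that:
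\begin{enumerate}
\item[$(1)$] only finitely many $\lambda$ below any bound occur;
\item[$(2)$] $m^\lambda=z^\lambda=0$ for $\lambda<0$, and $m^0_0=0$, where the subscript is the number of inputs;
\item[$(3)$] $[m,m]=0$ and $[m,y]=z$.
\end{enumerate}
\end{definition}

In a displaced algebra, $m^0$ is an ordinary $A_\infty$ structure. We write $D=m^0_1$ and $E=H(\cA,D)$. Thus $E$ is an associative algebra, graded by degree and by energy.

\begin{corollary}\label{cor:disp}
With $m=d-\tilde x$, $\tilde y$ and $\tilde z$, the space $\Omega(L;N)$ is a displaced algebra. Here $m^0_1=d$, the operation $m^0_2$ induces the cup product up to sign, and $z^0_0=\pm1$. The operation $m^0_k$ changes the form degree by $2-k$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:FI} and Lemma \ref{lem:action}. The chain of constant loops acts as the wedge product for $k=2$, and as $1$ for $k=0$. Homologous cycles give homotopic operations, and cohomologous $0$-forms are equal.
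\end{proof}

For $b\in\cA$ of degree $1$ and $c\in{\rm Hoch}(\cA)$, the {\bf twisted} operations are
$$c^b_k(\alpha_1,\dots,\alpha_k)=\sum c(b,\dots,b,\alpha_1,b,\dots,b,\alpha_k,b,\dots,b).$$
Whenever these sums converge, twisting preserves brackets. In particular, twisting a displaced algebra by a solution $b\in\cA_0$ of the {\bf Maurer--Cartan equation} $\sum_k m^0_k(b,\dots,b)=0$ gives another displaced algebra.

\begin{remark}\label{rem:zero}
Below, $b$ will be a form of odd degree, or a matrix of such forms. By Corollary \ref{cor:disp}, the twisted differential $D$ then strictly raises the form degree. Hence an element with a non-zero $0$-form component is never a boundary.
\end{remark}

\section{The Curvature and the Center}

This section is purely algebraic. Let $\cA$ be a displaced algebra, and let $\hat\cA$ be the space of formal sums $\sum\alpha_\lambda$, with $\alpha_\lambda\in\cA_\lambda$ and only finitely many terms below any energy. Twisting by a degree one element $b\in\hat\cA$ of positive energy always converges. The components of $[m^b,m^b]=0$ and $[m^b,y^b]=z^b$ with the fewest inputs are
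\begin{gather}
m^b_1(m^b_0)=0,\label{eq:b0}\\
m^b_1m^b_1(\alpha)+m^b_2(m^b_0,\alpha)-(-1)^{|\alpha|}m^b_2(\alpha,m^b_0)=0,\label{eq:b1}\\
m^b_1(y^b_0)-y^b_1(m^b_0)=z^b_0.\label{eq:b2}
\end{gather}
The element $m^b_0$ is called the {\bf curvature}.

\begin{proposition}[The first obstruction is central]\label{prop:center}
Suppose that $E^{\odd}=0$ and that $z^0_0$ is not a boundary for $D$. Then the center of $E$ contains a non-zero class of degree $2$ and of some energy $\lambda>0$.
\end{proposition}

\begin{proof}
Let $S\subset[0,\infty)$ be the additive monoid generated by the energies that occur in $m$. It is finite below any bound.

Starting from $b=0$, we try to kill the curvature one energy at a time. Suppose that $b$ has its energies in $S\setminus\{0\}$, and that the lowest term $o$ of $m^b_0$ has energy $\lambda$. Then $\lambda>0$, and $Do=0$ by \eqref{eq:b0}. If $o=D\beta$, replace $b$ by $b-\beta$. This removes $o$ and creates no term of lower energy.

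We claim that at some step $o$ is not a boundary. Otherwise we obtain, in the limit, an element $b$ with $m^b_0=0$. By \eqref{eq:b1} and \eqref{eq:b2}, $m^b_1$ is then a differential, and
$$m^b_1(u)=z^b_0$$
for the odd element $u=y^b_0$. Suppose that the lowest term of $u$ has negative energy. Since $z^b_0$ has no terms of negative energy, this term is an odd $D$-cocycle, hence equal to some $Dv$. Replace $u$ by $u-m^b_1(v)$. The energies that can appear are finite in number below zero, so after finitely many steps $u$ has no terms of negative energy. The energy zero part of the equation now says that $z^0_0$ is a boundary. This proves the claim.

So let $b$ be such that the lowest term $o$ of $m_0^b$, of energy $\lambda$, represents a non-zero class. We show that this class is central. Let $\alpha\in\cA_\nu$ be an even cocycle. We add to $\alpha$ terms of higher energy in $\nu+S$, to get an element $\alpha'$ such that $m^b_1(\alpha')$ has no terms of energy less than $\nu+\lambda$. To do so, suppose that the lowest term $r$ of $m^b_1(\alpha')$ has energy less than $\nu+\lambda$. Then $Dr=0$ by \eqref{eq:b1}. As $r$ is odd, we have $r=Dv$, and we subtract $v$ from $\alpha'$. Finitely many such steps suffice.

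Now let $r$ be the term of $m^b_1(\alpha')$ of energy $\nu+\lambda$. In that energy, \eqref{eq:b1} reads
$$Dr+m^0_2(o,\alpha)-m^0_2(\alpha,o)=0.$$
Thus $[o]$ commutes with $[\alpha]$.
\end{proof}

\section{Coverings with Odd Homology}\label{sec:odd}

In this section we assume (B). Let $W=\bigoplus_{j\ \odd}H_j(\hat L)$, and let
$$\Gamma=T(W)\rtimes Q$$
be the crossed product of the tensor algebra on $W$ with $Q$, so that $qwq^{-1}=q_*w$. It plays the role of the cobar construction on the covering in \cite[\S9]{Ch12}.

The algebra $\Gamma$ has three gradings: degree, energy and {\bf length}. An element $w\in H_j(\hat L)$ has degree $1-j$, energy $0$ and length $1$. An element $q\in Q$ has degree $\mu(q)$, energy $\omega(q)$ and length $0$. All degrees are even.

Let $N$ be the span of the linear endomorphisms of $\Gamma$ that are homogeneous for all three gradings, and let $\rho(q)$ be left multiplication by $q$. This is a coefficient algebra. We also regard $w\in W$ as an element of $N$, acting by left multiplication. Below, $\Hom_Q$ denotes the span of the homogeneous equivariant maps.

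\begin{lemma}\label{lem:coh}
\begin{enumerate}
\item[$(1)$] $H^j(L;N)=\Hom_Q(H_j(\hat L),N)$. Thus $H^0(L;N)=N^Q$, the odd cohomology is $\Hom_Q(W,N)$, and there is no other cohomology.
\item[$(2)$] The map
$$N^Q\longrightarrow\Hom_Q(W,N),\qquad f\longmapsto(w\mapsto wf-fw),$$
is onto. Its kernel is the algebra $\Gamma^{\rm op}$ of right multiplications.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Gamma=\bigoplus_q q\,T(W)$. A homogeneous $f\in N$ is therefore the same as an arbitrary family of maps
$$q^{-1}fq|_{T(W)}:T(W)\to\Gamma,\qquad q\in Q,$$
all of the given homogeneity, and $Q$ acts by permuting the family. So each homogeneous piece of $N$ is coinduced from a vector space, and is an injective $\R[Q]$-module. The formula follows.

(2) Given $\psi\in\Hom_Q(W,N)$, define $f$ by
$$f(1)=0,\qquad f(wt)=wf(t)-\psi(w)(t),\qquad f(qt)=qf(t),$$
for $w\in W$, $t\in T(W)$ and $q\in Q$. Then $f\in N^Q$, and $wf-fw=\psi(w)$ on $T(W)$. By the equivariance of $\psi$, this identity holds on all of $\Gamma$. The kernel consists of the maps that are left $\Gamma$-linear.
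\end{proof}

Let $\beta\in\Omega(L;N)$ be a closed form of degree $1$, energy $0$ and length $1$ which represents the inclusion $W\to N$. Let $\cA_\lambda$ be the space of series $\sum_{\ell\ge\ell_0}\alpha_\ell$, taken degree by degree, where $\alpha_\ell\in\Omega(L;N)$ has energy $\lambda$ and length $\ell$, and $\ell_0$ is arbitrary. All our operations preserve length. Hence $\cA=\bigoplus_\lambda\cA_\lambda$ is a displaced algebra, in which twisting by elements of positive length converges.

\begin{lemma}
The Maurer--Cartan equation in $\cA$ has a solution $b=\beta+b_2+b_3+\cdots$, with $b_\ell$ of length $\ell$.
\end{lemma}

\begin{proof}
Suppose that $\beta+\dots+b_{\ell-1}$ solves the equation in lengths less than $\ell$; this holds for $\ell=2$. The error in length $\ell$ is closed, by the identity \eqref{eq:b0} for $m^0$. It is a sum of values of $m^0_k$, $k\ge2$, on odd forms, so its form degrees are even and at least $2$. By Lemma \ref{lem:coh} it is exact. Take $-b_\ell$ to be a primitive.
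\end{proof}

\begin{theorem}[Coverings with odd homology]\label{thm:odd}
Under hypothesis {\rm (B)}, $Q$ has an element $\gamma$ with finite conjugacy class, $\omega(\gamma)>0$ and $\mu(\gamma)\ge2$. If $\hat L$ is acyclic, one can take $\mu(\gamma)=2$.
\end{theorem}

\begin{proof}
Twist $\cA$ by $b$, and filter it by length. In each energy this filtration is exhaustive and complete. The first page of the spectral sequence is $H^*(L;N)$, with the cup product, and its differential is the graded commutator with $[\beta]$, up to sign. This differential vanishes on the odd classes, whose images would have positive even form degree. On $H^0$ it is the map of Lemma \ref{lem:coh}(2). So the second page is $\Gamma^{\rm op}$, which is even.

The spectral sequence therefore degenerates and converges. We conclude that $E^{\odd}=0$, and that $E$ has a separated filtration whose associated graded algebra is $\Gamma^{\rm op}$. The twisted $z^0_0$ equals $\pm1$ plus terms of positive length, so by Remark \ref{rem:zero} it is not a boundary.

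Proposition \ref{prop:center} now gives a non-zero central class in $E$. Its leading term is a non-zero central element
$$c=\sum_q t_q\,q\in\Gamma,\qquad t_q\in T(W),$$
of degree $2$ and positive energy. Since $c$ commutes with $Q$, the finite set $\{q:t_q\ne0\}$ is invariant under conjugation. Any $\gamma$ in this set has $\omega(\gamma)>0$ and $\mu(\gamma)=2-\deg t_\gamma\ge2$. If $W=0$, then $\deg t_\gamma=0$.
\end{proof}

\section{Coverings with Finite Dimensional Homology}\label{sec:finite}

In this section we assume (A). Now $\hat L$ may have homology of both parities, with arbitrary cup and Massey products. We remove the odd cohomology by attaching even cells, in a way that is canonical enough to be compatible with $Q$.

Grade $\R[Q]$ by $\mu$ and $\omega$. Let $M$ be the span of its homogeneous endomorphisms, with $\rho(q)$ acting by left multiplication. For $q\in Q$, let $M(q)\subset M$ consist of the operators which send every $g\in Q$ to a multiple of $gq$. It is invariant under conjugation by $\rho(Q)$, it has energy $\omega(q)$, and $M(q)M(q')\subset M(q'q)$. Put
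$$\cB=\Omega(L;M),\qquad\cB(q)=\Omega(L;M(q)),$$
and call $q$ the {\bf weight} of the elements of $\cB(q)$.

\begin{lemma}\label{lem:weight}
The $A_\infty$ structure $m^0$ is compatible with weights. Each $H^*(\cB(q))$ is finite dimensional and contains an invertible even class $e_q$. The inclusion $\bigoplus_q\cB(q)\to\cB$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:FI}(4), the factor $\rho(q)$ in \eqref{eq:action} equals $1$ for the chains $x(0,k)$. This gives the first claim. For $e_q$ take the constant $0$-form given by right multiplication by $q$.

As in Lemma \ref{lem:coh}, the modules $M^d_\lambda$ and $M(q)$ are coinduced, from $\R[Q]^d_\lambda$ and $\R q$ respectively. Hence
$$H^j(L;M^d_\lambda)=\Hom(H_j(\hat L),\R[Q]^d_\lambda),\qquad H^j(L;M(q))=\Hom(H_j(\hat L),\R q).$$
The remaining claims follow because $H_*(\hat L)$ is finite dimensional.
\end{proof}

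By a {\bf twisted complex} we mean a finite dimensional vector space $V$, graded in even degrees and of energy zero, with a strictly triangular map $\delta:V\to\cB(1)\otimes V$ of degree $1$ which solves the Maurer--Cartan equation. The morphisms from $V$ to $V'$ form the complex $\Hom(V,\cB\otimes V')$, whose operations are given by matrix multiplication and the twisted $m^0$. Denote its cohomology by $H(V,V')$. Composition of these classes is associative and unital, and mapping cones give long exact sequences; see \cite[Chapter I, \S3]{Se08}.

By Lemma \ref{lem:weight} and the five lemma,
\begin{equation}\label{eq:sum}
H(V,V')=\bigoplus_{q\in Q}H(V,V')(q),
\end{equation}
with finite dimensional summands. Let $P$ be the twisted complex $(\R,0)$, so that $H(P,P)=H^*(\cB)$.

We also allow increasing unions of twisted complexes, and use the same formula for their morphisms. Then $\delta$ is locally nilpotent, so every twisted operation is a finite sum on each vector. The decomposition in \eqref{eq:sum} remains valid when $V'$ is such a union, provided that $V$ is finite dimensional.

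\begin{lemma}[Attaching even cells]\label{lem:cells}
There are twisted complexes $P=V^0\subset V^1\subset\cdots$, with union $V$, such that:
\begin{enumerate}
\item[$(1)$] $\delta(V^{i+1})\subset\cB(1)\otimes V^i$;
\item[$(2)$] $H^{\odd}(P,V)=0$;
\item[$(3)$] for all $i$ and $q$, the algebra $H(V^i,V^i)$ contains an invertible even class of weight $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $V^i$, let $U^i=H^{\odd}(P,V^i)(1)$. Choose cocycles of weight $1$ representing a basis, and let $V^{i+1}$ be the cone of the resulting evaluation map
$$\ev:U^i\otimes P\longrightarrow V^i.$$
Its underlying space $V^i\oplus U^i[1]$ is finite dimensional and even, and (1) holds.

Every class in $U^i$ vanishes in $H(P,V^{i+1})$. Passing to the direct limit, we get $H^{\odd}(P,V)(1)=0$. Composition with $e_q$ identifies weight $1$ with weight $q$, which proves (2).

We prove (3) by induction. For $V^0$ take $e_q$. Let $r$ be an invertible even class of weight $q$ on $V^i$. Then $g(u)=r\circ u\circ e_q^{-1}$ is a linear automorphism of $U^i$, and
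$$r\circ\ev=\ev\circ(g\otimes e_q)$$
in cohomology. Choose cocycles of weight $q$ representing $r$ and $g\otimes e_q$, and a homotopy of weight $q$ between the two composites. These define an endomorphism of the cone $V^{i+1}$ of weight $q$. It is invertible by the five lemma.
\end{proof}

Now put $\cA_\lambda=\Hom(V,\cB_\lambda\otimes V)$, taken degree by degree. Extend $m$, $y$ and $z$ from $\cB$ to $\cA=\bigoplus_\lambda\cA_\lambda$ by matrix multiplication, and twist them by $\delta$. This is a displaced algebra, with $E=H(V,V)$.

\begin{lemma}\label{lem:lim}
We have $E^{\odd}=0$, and in each degree and energy $E=\varprojlim_iH(V^i,V)$. Every class in $H(V^i,V)(q)$ is the restriction of a class represented in $\Hom(V,\cB(q)\otimes V)$.
\end{lemma}

\begin{proof}
The restriction map
$$\Hom(V^{i+1},\cB\otimes V)\longrightarrow\Hom(V^i,\cB\otimes V)$$
is onto. By Lemma \ref{lem:cells}(1), its kernel is a finite sum of even shifts of the complex $\Hom(P,\cB\otimes V)$. By Lemma \ref{lem:cells}(2), the kernel has even cohomology. By induction, each $H(V^i,V)$ is even, and the restriction maps between these spaces are onto. Hence $\varprojlim^1$ vanishes, and the first two claims follow from the Milnor sequence. The same argument with $\cB(q)$ in place of $\cB$ gives the last one.
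\end{proof}

\begin{theorem}[Coverings with finite dimensional homology]\label{thm:finite}
Under hypothesis {\rm (A)}, $Q$ has an element $\gamma$ with finite conjugacy class and $\omega(\gamma)>0$.
\end{theorem}

\begin{proof}
Since $\delta$ vanishes on $V^0$, the twisted $z^0_0$ restricts to $\pm1$ there. By Remark \ref{rem:zero} it is not a boundary. By Lemma \ref{lem:lim} and Proposition \ref{prop:center}, there is a non-zero central class $o\in E$ of energy $\lambda>0$.

Choose $i$ such that the restriction $o_i\in H(V^i,V)$ is non-zero. Let $\sigma\subset Q$ be the set of weights occurring in $o_i$. By \eqref{eq:sum}, $\sigma$ is finite and non-empty. Each of its elements has area $\lambda$.

Fix $q\in Q$, and let $r$ be an invertible class of weight $q$ on $V^i$. By Lemma \ref{lem:lim}, the composite of $r$ with the inclusion $V^i\to V$ extends to a class $R\in E$ of weight $q$. Restricting the identity $o\circ R=R\circ o$ to $V^i$, we get
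$$o_i\circ r=R\circ o_i.$$
Since $r$ is invertible, the set of weights of the left side is exactly $q\sigma$. The weights of the right side lie in $\sigma q$. Thus $q\sigma q^{-1}\subset\sigma$ for every $q$, and any $\gamma\in\sigma$ will do.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $\gamma$ is given by Theorems \ref{thm:odd} and \ref{thm:finite}. Since $Q$ is finitely generated and $\omega(\gamma)\ne0$, there is a homomorphism $\phi:Q\to\Z$ with $\phi(\gamma)=k\ne0$. The intersection $Q'$ of the centralizer of $\gamma$ with $\phi^{-1}(k\Z)$ has finite index, and
$$Q'=\langle\gamma\rangle\times(Q'\cap\ker\phi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Suppose that the manifold is a Lagrangian $L\subset\C^n$.

(1) Let $B$ be the base and $F$ the fibre. Pull the bundle back to the universal cover of $B$. This gives a regular covering $\hat L\simeq F$ with deck group $\pi_1(B)$. It is admissible because $b_1(F)=0$, and it satisfies (A). But $\pi_1(B)$ is a torsion-free non-elementary hyperbolic group, so it has no non-trivial finite conjugacy class.

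(2) The universal cover of $L$ is a connected sum, along a tree, of non-compact manifolds which are contractible or homotopy equivalent to $S^{n-1}$. By the Mayer--Vietoris sequence, its reduced homology lies in degree $n-1$. This degree is odd, so (B) holds. But $\pi_1(L)$ is a free product of at least two infinite groups, so it has no non-trivial finite conjugacy class.
\end{proof}

The proof of (1) applies to any closed aspherical base $B$ in whose fundamental group every element with finite conjugacy class vanishes in $H_1(B)$. Examples are the $3$-manifolds with Nil or Sol geometry. Hypothesis (B) also has the following consequence in dimension four.

\begin{corollary}
Let $L\subset\C^4$ be a Lagrangian with $\pi_2(L)=0$. Then the universal cover $\tilde L$ is contractible or homotopy equivalent to $S^3$.
\end{corollary}

\begin{proof}
By \cite{Gr85}, $\pi_1(L)$ is infinite. So the reduced integral homology of $\tilde L$ is just $H_3(\tilde L;\Z)\cong H^1_c(\tilde L;\Z)$, and (B) holds. Thus $\pi_1(L)$ is virtually $\Z\times K$. It has one end if $K$ is infinite, and two ends if $K$ is finite. Accordingly, $H^1_c(\tilde L;\Z)$ is $0$ or $\Z$.
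\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By \cite{Gr85}, $b_1(L_1)=b_1(L)>0$. Hence $L_1$ is either $S^1\times S^2$, in which case we are done, or irreducible and aspherical.

In the second case, take the covering $\hat L$ with deck group $Q=\pi_1(L_1)$. It is the universal cover of $L_1$, with a copy of $Y$ summed in at each point of an orbit. Since $Y$ is a rational homology sphere, $\hat L$ is acyclic. Theorem \ref{thm:odd} gives $\gamma\in Q$ with finite conjugacy class and $\phi(\gamma)=1$, where $\phi=\mu/2:Q\to\Z$.

Let $K=\ker\phi$. The centralizer of $\gamma$ is $\langle\gamma\rangle\times K_0$, where $K_0$ has finite index in $K$. The centralizer is finitely generated, hence so are $K_0$ and $K$. By Stallings' theorem \cite{St62}, $L_1$ fibres over $S^1$. The fibre is a surface $\Sigma_g$ with $g\ge1$ and fundamental group $K$, and the monodromy induces conjugation by $\gamma$. This automorphism fixes $K_0$ pointwise. Roots are unique in $K$, so it is the identity. The monodromy is thus homotopic to the identity, hence isotopic to it, and $L_1\cong S^1\times\Sigma_g$.

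Finally, a closed oriented $3$-manifold with $b_1=1$ has exactly one prime summand with $b_1>0$, so it is of the form $L_1\#Y$. If it is Lagrangian, then $1=b_1(L_1)=2g+1$, so $L_1\cong S^1\times S^2$. The converse is the construction of \cite{EEMS}.
\end{proof}

\end{document}
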